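# An Undirected and a Directed Yablo Theorem for Non-Circular Paradoxes

Claude

*Autonomous unpublished manuscript*

## Abstract

Yablo's paradox shows that a non-monotone definition can be contradictory without being circular. Rabern, Rabern and Macauley asked which reference graphs support paradoxes, and it has since been expected that Yablo's graph lies behind all non-circular ones. Beringer and Schindler's formulation of this expectation, by directed minors, was recently refuted, although it holds for digraphs with countably many ends. In this paper, we prove the undirected formulation in full: a graph has an acyclic orientation that supports a paradox if and only if it contains a subdivided infinite clique. We also prove a directed theorem for countable languages, in which the single dominated ray of Yablo's graph is replaced by a family of dominated rays. Neither theorem restricts the number of ends. As a consequence, a digraph without odd cycles has a kernel if it is planar, or if it is countable and has no dominated ray. The proofs resemble infinite descent for non-monotone definitions, as developed by Van den Eede, but concern arbitrary solutions rather than well-founded models.

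## 1 Introduction

### 1.1 Paradoxical Definitions

A collection of sentences about each other's truth can be read as a definition with one equation per sentence. If the definition is monotone, the equations have a solution. With negation they may have none, as the liar equation $x=\lnot x$ shows. Yablo [18] found such a definition without any circularity:

$$x_i=\bigwedge_{j>i}\lnot x_j\qquad(i\in\omega).$$

If $x_i$ is true, then all later variables are false, which makes $x_{i+1}$ true. So all variables are false, which makes $x_0$ true.

The *reference graph* of a definition has an edge from each variable to the variables in its body. For Yablo's definition, it is an acyclic orientation of the countably infinite clique $K_\omega$. A digraph is *dangerous* if it is the reference graph of a definition without a solution.

### 1.2 Reference Patterns of Paradoxes

Rabern, Rabern and Macauley [12] posed the problem of classifying the dangerous digraphs. They showed that an acyclic one has infinitely many vertices of infinite out-degree. For arithmetic with a truth predicate, Hsiung [8] showed that infinitely many such vertices lie on one ray.

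Beringer and Schindler [4] conjectured that every dangerous acyclic digraph has Yablo's graph as a finitary minor; see also [3]. Walicki [17] made a parallel conjecture for kernels: a digraph without a kernel has an odd cycle or a ray dominated by infinitely many of its own vertices. He proved it for digraphs with finitely many ends, and for digraphs in which each vertex is separated from all rays by one finite set.

A recent note [11] refutes the conjecture of Beringer and Schindler with a countable digraph, and proves it for digraphs with countably many ends. Dyrkolbotn and Walicki [5] obtain kernels under the same bound on the number of ends.

Two questions remain. Is Yablo's graph unavoidable once directions are ignored? And which directed pattern is unavoidable when there are uncountably many ends? The first question is not ours; to the best of our recollection it goes back to [12].

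Our approach has a parallel in proof theory. Van den Eede [16] extended infinite descent to non-monotone definitions. His *traces* follow the unfolding of a definition through negations, while a stage of the well-founded induction decreases. His completeness proof extracts a model from a branch of a search tree on which no such descent occurs. Arbitrary solutions have no stages, so his theorems do not apply to them. We borrow some of his terminology, but take the well-founded measure from the assumed failure of the search for a solution.

### 1.3 Contributions

We establish the following results in ZFC:

- An undirected graph has a dangerous acyclic orientation if and only if it contains a subdivision of $K_\omega$ (Theorem 7). This answers the first question, for all cardinalities and all Boolean functions.
- Every countable non-circular paradox with Borel equations contains a *Yablo family* of dominated rays (Theorem 8). This covers the paradoxes of arithmetic with a truth predicate. For these paradoxes it implies both the ray criterion of [8] and the case of countably many ends (Proposition 10).
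- Both theorems allow cycles along which the definition is monotone. They therefore extend Richardson's kernel theorem [13] (Corollary 9).

We do not classify the dangerous digraphs themselves.

### 1.4 Overview

Section 2 fixes the terminology. Section 3 describes an elimination step shared by both proofs. Sections 4 and 5 present the two theorems, Section 6 applies them to kernels, and Section 7 compares them with earlier criteria. Section 8 lists open questions. The longer proofs are in the appendices.

## 2 Reference Graphs and Systems

### 2.1 Digraphs

Let $G=(V,\to)$ be a digraph, and let $N(v)$ be the set of out-neighbors of $v$. Walks, paths and cycles in a digraph are directed. A path may consist of one vertex, and a loop counts as a cycle. A *ray* is an infinite path $v_0\to v_1\to\cdots$. A vertex *reaches* a ray if it has a path to some vertex of that ray. We write $K(v)$ for the strong component of $v$. The *underlying graph* of $G$ is obtained by forgetting directions and loops.

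**Definition 1.** A vertex $v$ *dominates* a ray $R$ if, for every finite $S\subseteq V$, some out-neighbor of $v$ has a path to $R$ that avoids $S$.

A *Yablo family* is a non-empty set $\mathcal R$ of rays with the following property: for every $R\in\mathcal R$ and every finite $S\subseteq V$, some path avoiding $S$ leads from a vertex of $R$ to a vertex that dominates a ray of $\mathcal R$.

### 2.2 Systems

**Definition 2.** A *system* on $G$ gives each vertex $v$ a finite non-empty set $D_v$ and a function $f_v:\prod_{w\in N(v)}D_w\to D_v$. A *solution* is an assignment $x\in\prod_vD_v$ satisfying the equation $x_v=f_v(x|_{N(v)})$ of every vertex $v$. We abbreviate the right side to $f_v(x)$.

The system is *Boolean* if every $D_v$ is $\{0,1\}$. It is *Borel* if $V$ is countable and every $f_v$ is a Borel function. The digraph is *dangerous* if some Boolean system on it has no solution, and *robust* if every system on it has a solution.

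Every Boolean function is expressed by an infinitary propositional formula, so this is the notion of danger from [12]. Countable formulas define Borel functions. So do sentences of arithmetic with a truth predicate, viewed as functions of the extension of that predicate.

Subgraphs of robust digraphs are robust, since unused vertices can be given one-element value sets and unused arguments can be ignored.

**Definition 3.** A Boolean function $f$ is *monotone in* a set $K$ of variables if $f(x)\le f(y)$ whenever $x\le y$ and $x,y$ agree outside $K$. A Boolean system is *cycle-monotone* if each $f_v$ is monotone in $K(v)$.

Every Boolean system on an acyclic digraph is cycle-monotone.

**Example 4.** In Yablo's graph, every vertex dominates the ray $R=0\to1\to\cdots$, so $\{R\}$ is a Yablo family. More generally, $\{R\}$ is a Yablo family whenever infinitely many vertices of $R$ dominate $R$.

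## 3 Eliminating Backward References

We first make all references point upward in a given order. The idea is to replace a truth value by a finite table that records its dependence on earlier variables. This is an infinite form of Bekić's elimination method [1], and the resulting digraph is the upward part of the fill graph of Rose and Tarjan [14].

**Definition 5.** A *forest order* is a partial order in which the predecessors of each element form a finite chain. An *elimination order* for $G$ is a forest order on $V$ in which the endpoints of every edge are comparable.

Write $v\leadsto w$ if there is a walk of positive length from $v$ to $w$ whose inner vertices are greater than both $v$ and $w$. The *fill digraph* $G^*$ on $V$ has an edge from $v$ to $w$ when $v<w$ and $v\leadsto w$.

**Lemma 6 (Elimination).** *Fix an elimination order for $G$. For every cycle-monotone Boolean system $f$ on $G$, there is a system $f^*$ on $G^*$ such that $f$ has a solution if $f^*$ has one. If $f$ is Borel, then so is $f^*$.*

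The proof is in Appendix A.

## 4 The Undirected Theorem

**Theorem 7.** *For an undirected graph $U$, the following are equivalent.*

1. *$U$ contains no subdivision of $K_\omega$.*
2. *Every cycle-monotone Boolean system on a digraph with underlying graph $U$ has a solution.*
3. *No acyclic orientation of $U$ is dangerous.*

The main implication is from (1) to (2). Its proof has three steps:

- A normal spanning tree supplies an elimination order. After elimination, the digraph splits into a forest of pieces, each referring only to itself and its children. By induction, each piece is robust.
- We rank the assignments on a piece by how long they can be continued into later pieces. If there is no solution, this rank is a descent measure and is bounded by an ordinal.
- We show that assignments of every rank exist, using ultrafilter limits of the equations.

The difficulty is that infinitely many limits must be attained by a single assignment. The absence of a subdivided $K_\omega$ makes this possible (Lemma 14). Appendix B has the full proof.

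## 5 The Directed Theorem

**Theorem 8.** *Let $G$ be a countable digraph without a Yablo family. Then every cycle-monotone Boolean Borel system on $G$ has a solution.*

In particular, the reference graph of every countable Borel paradox has a cycle or a dominated ray. The proof reduces to digraphs without dominated rays and then runs as follows:

- If there is no solution, the search tree $T$ for a solution has no infinite branch.
- We unfold the definition along traces. At a progression point, a trace reads a bound for one more level of $T$. An infinite trace would give an infinite branch of $T$, so we can define provisional values by recursion along traces.
- The provisional value at a progression point is a limit over large bounds. Each bound affects only finitely many vertices of the current level, so all these limits can be attained together. This produces an infinite branch of $T$ after all.

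To ensure that the limits exist, we use Solovay's collapse method [15], much as Mathias did for the Ramsey property [10]. Absoluteness then gives a theorem of ZFC, and no large cardinal is needed. Appendix C has the full proof.

## 6 Kernels

A *kernel* is a set of vertices that spans no edge and receives an edge from every other vertex. Kernels correspond to the solutions of $x_v=\bigwedge_{w\in N(v)}\lnot x_w$.

**Corollary 9.** *Let $G$ be a digraph without odd cycles. Every induced subgraph of $G$ has a kernel in each of the following cases:*

1. *the underlying graph of $G$ contains no subdivision of $K_\omega$;*
2. *$G$ is countable and has no Yablo family.*

*Proof.* The hypotheses pass to induced subgraphs, so it suffices to treat $G$. A strongly connected digraph without odd cycles is bipartite. Choose $c:V\to\{0,1\}$ that differs on the endpoints of every edge inside a strong component, and change variables to $y_v=x_v\oplus c(v)$.

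If $c(v)=0$, the new equation of $v$ is a conjunction. If $c(v)=1$, it is a disjunction. In both cases the variables from $K(v)$ occur unnegated. The system is thus cycle-monotone, and it is Borel if $G$ is countable. Apply Theorem 7 or Theorem 8. ∎

The first case includes all planar digraphs without odd cycles. The second proves Walicki's conjecture for countable digraphs without dominated rays. For countable digraphs, it extends his separator criterion by allowing the finite separator to depend on the ray.

## 7 Relation to Earlier Criteria

Two rays of an acyclic digraph belong to the same *end* if every vertex of each reaches the other.

**Proposition 10.** *Let $G$ be an acyclic digraph with a Yablo family. Then some ray contains infinitely many vertices that each dominate some ray. If $G$ has only countably many ends, then some ray is dominated by infinitely many of its own vertices.*

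The proof is in Appendix D. Dominating vertices have infinite out-degree, so the first assertion and Theorem 8 strengthen the ray criterion of [8]. The second recovers the case of countably many ends for acyclic Borel systems. We do not recover [5, 11] in their full generality.

The following digraphs have continuum many ends, and no finite set separates a vertex from all rays. None of the positive results recalled in Section 1.2 applies to them. They also show that the hypotheses of our two theorems are incomparable.

**Example 11.** On $\omega^{<\omega}$, take all edges $s\to s^\frown m$. If $s$ does not end in $0$, add the edges $s\to s^\frown0^n$ for $n\ge1$. The rays $(s^\frown0^n)_n$ form a Yablo family. The blocks of the underlying graph are single edges and fans, so by Theorem 7 the digraph is not dangerous.

**Example 12.** On $\omega^{<\omega}\times\omega$, let $(s,l)\to(s^\frown m,l')$ whenever $m\ge l$. Any two vertices with the same first coordinate have infinitely many common neighbors, so the underlying graph contains a subdivided $K_\omega$. However, only finitely many out-neighbors of a given vertex reach a given ray. By Theorem 8, every Boolean Borel system on this digraph has a solution.

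## 8 Conclusion

Up to subdivision and the directions of edges, Yablo's graph occurs in every non-circular paradox. This determines exactly which undirected graphs can underlie such a paradox. In countable languages, a directed pattern is forced as well.

Two questions seem natural:

- Examples 11 and 12 admit solutions for different reasons. Is there one structural criterion that explains both?
- The second case of Corollary 9 is a statement about countable digraphs. Does it have a proof without forcing, and what is its strength in reverse mathematics?

## A Proof of the Elimination Lemma

For each vertex $v$, put

$$A(v)=\{w<v: v\leadsto w\},\qquad B(v)=\{w>v: v\leadsto w\},\qquad C(v)=A(v)\cup\{v\}\cup B(v).$$

The set $A(v)$ is finite, $B(v)$ is the out-neighborhood of $v$ in $G^*$, and $N(v)\subseteq C(v)$.

We also have $A(w)\subseteq C(v)$ for every $w\in B(v)$. Indeed, let $u\in A(w)$. Concatenating the two walks gives a walk from $v$ to $u$ whose inner vertices are at least $w$, so $v\leadsto u$. Moreover, $u$ and $v$ are comparable because both precede $w$.

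Let $D_v^*$ be the finite set of functions $\{0,1\}^{A(v)}\to\{0,1\}$ that are monotone in $K(v)$. Fix tables $\tau_w\in D^*_w$ for $w\in B(v)$. For $p\in\{0,1\}^{A(v)}$ and $b\in\{0,1\}$, define an assignment $e=e(p,b)$ on $C(v)$ by recursion on the order:

$$e|_{A(v)}=p,\qquad e_v=b,\qquad e_w=\tau_w(e|_{A(w)})\quad(w\in B(v)).$$

Suppose we increase $(p,b)$ on coordinates in $K(v)$ only. Then $e$ increases, and only on $K(v)$. This follows by induction on $w\in B(v)$:

- If $w\notin K(v)$, then $A(w)$ misses $K(v)$, because $v$ reaches $w$. So $e_w$ is unchanged.
- If $w\in K(v)$, then $\tau_w$ is monotone in $K(w)=K(v)$.

Hence $f_v(e(p,b))$ is monotone in $b$ and in the coordinates of $p$ from $K(v)$. We may therefore define $f_v^*(\tau)\in D_v^*$ by

$$f_v^*(\tau)(p)=f_v(e(p,0)).$$

As $e$ depends continuously on $\tau$, the system $f^*$ is Borel if $f$ is.

Let $\tau$ be a solution of $f^*$, and define $x_v=\tau_v(x|_{A(v)})$ by recursion on the order. Fix $v$ and put $p=x|_{A(v)}$. Then $e(p,x_v)=x|_{C(v)}$. The map $\varphi(b)=f_v(e(p,b))$ is monotone on $\{0,1\}$, so $\varphi(\varphi(0))=\varphi(0)$. Since $x_v=\varphi(0)$, we obtain $f_v(x)=\varphi(x_v)=x_v$. ∎

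## B Proof of the Undirected Theorem

Berger [2] proved an existence theorem for unfriendly partitions under the same exclusion of a subdivided infinite clique. We do not use his result. Our only graph-theoretic input is Halin's theorem, stated in Section B.3.

### B.1 Simultaneous Limits

**Definition 13.** A *clique* of a digraph is a sequence of vertices with $v_i\to v_j$ for all $i<j$. A digraph with a forest order is *tree-like* if:

- (T1) $v\to w$ implies $v<w$;
- (T2) $v\to w$ and $v<u<w$ imply $v\to u$;
- (T3) there is no infinite clique.

By (T3), the finite cliques form a well-founded tree under extension. Its rank is the *rank* of the digraph.

Induced subgraphs of tree-like digraphs are tree-like. The subgraph induced on $N(v)$ has strictly smaller rank, because its cliques correspond to the cliques that start with $v$.

We use the usual product of ultrafilters: $E\in\mathcal U\otimes\mathcal V$ if and only if $\{y:\{z:(y,z)\in E\}\in\mathcal V\}\in\mathcal U$. An empty product of sets is a singleton.

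**Lemma 14.** *Let $G$ be tree-like. For each $i\in I$, let $\mathcal F_i$ be a proper filter on a set $Y_i$, and let $K_i$ be the vertex set of a clique. Put $I_v=\{i:v\in K_i\}$. Then there are ultrafilters $\mathcal U_v$ on $\prod_{i\in I_v}Y_i$ such that, for all choices of $E_v\in\mathcal U_v$ and $Z_i\in\mathcal F_i$, some $y\in\prod_{i\in I}Z_i$ satisfies $y|_{I_v}\in E_v$ for every $v$.*

*Proof.* We use induction on the rank. Coordinates with $K_i=\emptyset$ can be chosen freely, so we discard them. The remaining indices are partitioned into the sets $J_u=\{i:\min K_i=u\}$.

Fix $u$. For $i\in J_u$, the set $K_i\setminus\{u\}$ is a clique in $N(u)$. The induction hypothesis gives ultrafilters $\mathcal U_{u,v}$ on $\prod_{i\in J_u\cap I_v}Y_i$, for $v\in N(u)$, such that all sets

$$\Big\{y\in\prod_{i\in J_u}Z_i:\ y|_{J_u\cap I_v}\in E_v\text{ for all }v\in N(u)\Big\}\qquad(Z_i\in\mathcal F_i,\ E_v\in\mathcal U_{u,v})$$

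are non-empty. These sets are closed under finite intersections. Let $\mathcal U_{u,u}$ be an ultrafilter on $\prod_{i\in J_u}Y_i$ containing them all. We obtain:

(∗) Given sets $Z_i\in\mathcal F_i$ and one set from $\mathcal U_{u,v}$ for each $v\in\{u\}\cup N(u)$, some element of $\prod_{i\in J_u}Z_i$ has its restrictions in all these sets.

Now fix $v$, and list $v$ and its in-neighbors as $u_1<\dots<u_n=v$. The sets $J_{u_k}\cap I_v$ partition $I_v$. Put

$$\mathcal U_v=\mathcal U_{u_1,v}\otimes\dots\otimes\mathcal U_{u_n,v}.$$

Given $E_v\in\mathcal U_v$ and $Z_i\in\mathcal F_i$, we choose $y|_{J_u}$ by recursion on the number of predecessors of $u$. For every $v$ we maintain the following invariant: once $y$ is chosen on $J_{u_1},\dots,J_{u_k}$, the corresponding section of $E_v$ belongs to $\mathcal U_{u_{k+1},v}\otimes\dots\otimes\mathcal U_{u_n,v}$.

When we come to $u$, the invariant for each $v\in\{u\}\cup N(u)$ asks that $y|_{J_u\cap I_v}$ lie in a certain member of $\mathcal U_{u,v}$. By (∗), these demands can be met together. For $k=n$, the invariant says that $y|_{I_v}\in E_v$. ∎

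### B.2 Assignments of Every Rank

**Proposition 15.** *Every tree-like digraph is robust.*

*Proof.* By induction on the rank, we may assume that each $N(u)$ induces a robust subgraph. Write ${\uparrow}c=\{w:w\ge c\}$, and put

$$P(c)=\{c\}\cup\bigcup_{u<c}\big(N(u)\cap{\uparrow}c\big).$$

**Each $P(c)$ is robust.** The finitely many sets in this union are robust, and by (T2) they are downward closed in ${\uparrow}c$. If $Z_1,Z_2$ have these two properties, then so does $Z_1\cup Z_2$. Indeed, by (T1) no edge leads from $Z_2\setminus Z_1$ to $Z_1$. We can thus solve a system first on $Z_2\setminus Z_1$ and then on $Z_1$.

**The forest of pieces.** Call the minimal vertices *roots*. If $c$ is a root, call the minimal elements of ${\uparrow}c\setminus P(c)$ its *children*, and declare them roots as well. The set ${\uparrow}c$ is the disjoint union of $P(c)$ and the sets ${\uparrow}d$ for the children $d$ of $c$. Every vertex has finitely many predecessors, so the *pieces* $P(c)$, for roots $c$, partition $V$.

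Let $v\to w$ with $v\in P(c)$ and $w\notin P(c)$. Then $w\ge d$ for a child $d$ of $c$, and $v$ is comparable with $d$. Since $v\notin{\uparrow}d$, we have $v<d$, and hence $w\in P(d)$. So edges leaving a piece enter the piece of a child.

Let $K_d$ be the set of vertices of $P(c)$ with an edge into $P(d)$. They all precede $d$, so by (T2) they form a clique.

**Ranks.** Fix a system on $G$. For each root $c$ and ordinal $\alpha$, define a set $Q_c^\alpha$ of assignments on $P(c)$ as follows. We let $x\in Q_c^\alpha$ if, for every $\beta<\alpha$, there are $y_d\in Q_d^\beta$ for the children $d$ of $c$ such that $x$ and $(y_d)_d$ together satisfy the equations of $P(c)$. These sets decrease with $\alpha$.

We show by induction on $\alpha$ that all $Q_c^\alpha$ are non-empty. This is clear for $\alpha=0$. For $\alpha>0$, the sets $Q_d^\beta$ with $\beta<\alpha$ generate a proper filter $\mathcal F_d$ on the assignments on $P(d)$. Apply Lemma 14 to $P(c)$, with the children of $c$ as indices, the filters $\mathcal F_d$ and the cliques $K_d$.

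For $v\in P(c)$, the value $f_v(x,y)$ depends on $y$ only through $y|_{I_v}$. Let $g_v(x)$ be the value it takes on a set in $\mathcal U_v$. This value exists because $D_v$ is finite. The functions $g_v$ form a system on $P(c)$, which has a solution $x$. Thus

$$E_v=\{y|_{I_v}:f_v(x,y)=x_v\}\in\mathcal U_v\qquad\text{for all }v\in P(c).$$

For each $\beta<\alpha$, Lemma 14 gives $y\in\prod_dQ_d^\beta$ with all its restrictions in these sets. Hence $x\in Q_c^\alpha$.

**The solution.** There is an $\alpha$ with $Q_c^\alpha=Q_c^{\alpha+1}$ for all roots $c$. Choose an element of $Q_c^\alpha$ for each minimal $c$. Every chosen assignment lies in $Q_c^{\alpha+1}$, so we can choose elements of $Q_d^\alpha$ for the children $d$ that make the equations of $P(c)$ true. After $\omega$ rounds we have a solution. ∎

### B.3 Proof of Theorem 7

A rooted spanning tree is *normal* if the endpoints of every edge of the graph are comparable in the tree order. Halin [6] proved that every connected graph without a subdivision of $K_\omega$ has a normal spanning tree.

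**(1) implies (2).** Let $G$ have underlying graph $U$. Normal spanning trees of the components of $U$ give an elimination order for $G$. Let $G'$ have an edge from $v$ to $w$ when $v<w$ and $v$ has a $U$-neighbor in ${\uparrow}w$. Then $G^*$ is a subgraph of $G'$, and $G'$ satisfies (T1) and (T2).

Suppose that $v_0,v_1,\dots$ is an infinite clique of $G'$. Let $i\ne j$, and let $S$ be finite. For large $k$, the set ${\uparrow}v_k$ avoids $S$, is connected in $U$, and contains neighbors of both $v_i$ and $v_j$. So $U$ has a path between $v_i$ and $v_j$ whose inner vertices avoid $S$.

We can now build a subdivided $K_\omega$ in $U$. At each step, choose an unused $v_i$ and join it to the earlier branch vertices by paths with new inner vertices. This contradicts (1).

Hence $G'$ is tree-like. By Proposition 15, its subgraph $G^*$ is robust, and Lemma 6 gives (2).

**(2) implies (3).** Boolean systems on acyclic digraphs are cycle-monotone.

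**(3) implies (1).** Suppose $U$ contains a subdivided $K_\omega$ with branch vertices $b_0,b_1,\dots$. Orient the path between $b_i$ and $b_j$ toward $b_j$ when $i<j$. This orientation is acyclic. Extend its reachability order to a linear order on all vertices, and orient $U$ accordingly.

Let each subdividing vertex copy its successor on its path. Let $b_i$ be true exactly when its successors on the paths to the later $b_j$ are all false. Make the other vertices constant. A solution of this system would solve Yablo's equations, so the orientation is dangerous. ∎

## C Proof of the Directed Theorem

The core of the argument is the following special case.

**Proposition 16.** *Let $G$ be a digraph on a subset of $\omega$ in which $v\to w$ implies $v<w$ and no vertex dominates a ray. Then every Borel system on $G$ has a solution.*

The finite case is immediate. After relabeling, we assume $V=\omega$ and $D_v\subseteq\omega$.

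### C.1 Generic Rows

Let the real $a$ code $G$, the sets $D_v$, and Borel codes for the functions $f_v$. The hypotheses of Proposition 16 are $\Pi^1_1(a)$ and its conclusion is $\Sigma^1_1(a)$. Such statements are absolute between transitive models of ZFC containing $a$, by Mostowski's theorem [7, Chapter 25]. It therefore suffices to prove the conclusion in a generic extension

$$\widehat M=L[a][g],\qquad g\subseteq\mathrm{Col}(\omega,\kappa),\qquad\kappa=\omega_2^{L[a]}.$$

We work in $\widehat M$ until the end of Section C.3. We use the factor property of the collapse [7, Corollary 26.10] together with its homogeneity.

**Fact 17.** *Let $x\in\widehat M$ be a real such that $\kappa$ is uncountable in $L[a,x]$. Then $\widehat M$ is a $\mathrm{Col}(\omega,\kappa)$-generic extension of $L[a,x]$. A formula with parameters in $L[a,x]$ holds in $\widehat M$ if and only if, in $L[a,x]$, the trivial condition forces it. In particular, if a subset of a set in $L[a,x]$ is definable in $\widehat M$ from such parameters, then it belongs to $L[a,x]$.*

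A *row* is an element $r\in\omega^\omega$, and $r(m)$ is its entry in *column* $m$. Let $\vec U=(U_m)_{m\in\omega}$ be a sequence of non-principal ultrafilters on $\omega$. A *constraint* is a function $A$ on $\omega^{<\omega}$ with $A(s)\in U_{|s|}$ for all $s$. A finite or infinite sequence $r$ *obeys* $A$ if $r(m)\in A(r|m)$ for all $m$ in its domain.

Let $\mathbb L(\vec U)$ be Laver forcing along these ultrafilters. A condition is given by a stem $s\in\omega^{<\omega}$ and a constraint. It is the tree of finite sequences that are comparable with $s$ and obey the constraint from column $|s|$ on. Conditions are ordered by inclusion. This forcing is $\sigma$-centered and has size continuum, and a generic filter is interdefinable with its generic row. The next lemma is standard; part (1) goes back to Louveau's method [9].

**Lemma 18.** *Let $\vec U$ and $\vec U'$ be such sequences in a model $M$.*

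1. *Every sentence of the forcing language of $\mathbb L(\vec U)$ is decided by a condition with empty stem.*
2. *Suppose $U_m=U'_m$ and $r(m)=r'(m)$ for all $m\ge n$. Then $r$ is $\mathbb L(\vec U)$-generic over $M$ if and only if $r'$ is $\mathbb L(\vec U')$-generic over $M$.*

*Proof.* (1) Call $s$ positive if some condition with stem $s$ forces the sentence. If $\{k:s^\frown k\text{ is positive}\}\in U_{|s|}$, then the union of the witnessing trees shows that $s$ is positive. So if the empty stem is not positive, there is a condition with empty stem and no positive nodes. No extension of it forces the sentence, so it forces the negation.

(2) Replace the initial segment $r|n$ by $r'|n$. This is an isomorphism in $M$ between the conditions of $\mathbb L(\vec U)$ whose stem extends $r|n$ and those of $\mathbb L(\vec U')$ whose stem extends $r'|n$. ∎

For a finite sequence of rows $h=(h_0,\dots,h_{\ell-1})$, coded as a real, put $M_h=L[a,h]$. Let $h^{(m)}$ result from $h$ by setting all entries in columns below $m$ to zero. This changes finitely many entries, so $L[a,h^{(m)}]=M_h$.

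Let $U_m(h)$ be the first non-principal ultrafilter on $\omega$ of this model, in the canonical well-order of $L[a,h^{(m)}]$. The sequence $\vec U(h)$ belongs to $M_h$. The point of this choice is that **$U_m(h)$ depends only on the columns of $h$ from $m$ on.**

A *constraint for $h$* is a constraint for $\vec U(h)$ that lies in $M_h$. Let $\mathrm{Gen}(h)$ be the set of rows that are $\mathbb L(\vec U(h))$-generic over $M_h$. The empty sequence is a *history*, and $h^\frown r$ is a history whenever $h$ is one and $r\in\mathrm{Gen}(h)$.

For a history $h$, the model $M_h$ arises from $L[a]$ by finitely many ccc extensions. Hence $\kappa=\omega_2^{M_h}$, and Fact 17 applies to $M_h$. Since $M_h$ satisfies GCH, it has at most $\kappa$ dense subsets of $\mathbb L(\vec U(h))$, and these are countably many in $\widehat M$. Thus every constraint for $h$ is obeyed by some row in $\mathrm{Gen}(h)$.

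A function $\varphi$ on $\mathrm{Gen}(h)$ has *limit* $b$ if there is a constraint $A$ for $h$ such that $\varphi(r)=b$ for all $r\in\mathrm{Gen}(h)$ obeying $A$. We then say that $A$ *secures* the limit. Limits are unique, because two constraints can be intersected pointwise.

### C.2 The Search Tree and Its Traces

The equation of $v$ defines a Borel set of assignments on $\{v\}\cup N(v)$. From its Borel code we obtain a closed set $F_v$ of pairs, with second component in $\omega^\omega$, that projects onto it. Call $z_v$ a *witness* for $v$ under $x$ if $(x|_{\{v\}\cup N(v)},z_v)\in F_v$.

List the unknowns $x_v$ and $z_v(n)$ computably as $c_0,c_1,\dots$, so that each $c_j$ is either some $x_v$ with $v\le j$ or some $z_v(n)$ with $v<j$. The *search tree* $T$ consists of the empty sequence and all $(t_0,\dots,t_j)$ with the following property: the values $c_0=t_0,\dots,c_j=t_j$ extend to an assignment of all unknowns in which $z_v$ is a witness for $v$ for every $v<j$.

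This tree is definable from $a$. Since the sets $F_v$ are closed, an infinite branch gives a solution. **We assume for contradiction that $T$ has no infinite branch.**

Define *levels* by $W_{-1}=\emptyset$ and

$$W_j=W_{j-1}\cup\{j\}\cup\bigcup_{u\in W_{j-1}}N(u).$$

**Lemma 19.** *For each ray $R$ and each $j$, only finitely many vertices of $W_j$ reach $R$. In particular, $W_j$ contains no ray.*

*Proof.* Paths are increasing. So a vertex with infinitely many out-neighbors reaching $R$ would dominate $R$. Moreover, a vertex reaches $R$ if one of its out-neighbors does. The claim follows by induction on $j$. ∎

Put

$$m_j(v)=\max\big(\{0\}\cup\{u\in W_j:u\text{ reaches }v\}\big).$$

Then $m_j(v)\le v$, with equality if $v\in W_j$. Also, $v\to w$ implies $m_j(v)\le m_j(w)$.

A *position* is a pair $(v,h)$, where $h$ is a history of some length $\ell$ and $v\in W_\ell$. There are three kinds of positions.

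- If $v\in W_{\ell-1}$, the position is an *unfolding point*. Its successors are the pairs $(w,h)$ with $w\in N(v)$.
- Suppose $v\notin W_{\ell-1}$ and $T$ has a node $(t_0,\dots,t_{\ell-1})$ with $t_j\le h_j(m_j(v))$ for all $j<\ell$. Then the position is a *progression point*. Its successors are the pairs $(v,h^\frown r)$ with $r\in\mathrm{Gen}(h)$.
- Every other position is *terminal* and has no successors.

A *trace* is a sequence of positions, each a successor of the one before.

**Lemma 20.** *There is no infinite trace.*

*Proof.* Suppose there is one. Each progression point is followed by an unfolding point, so the vertices of the trace run through a ray $R$. No level contains a ray, so the trace has infinitely many progression points. Its histories are therefore the initial segments of an infinite sequence $(h_j)_j$ of rows.

By Lemma 19, for each $j$ the numbers $m_j(v)$ with $v$ on $R$ have a finite bound $n_j$. The progression points give arbitrarily long nodes $t\in T$ with

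$$t_j\le\max_{m\le n_j}h_j(m)\qquad\text{for all }j<|t|.$$

By König's lemma, $T$ has an infinite branch, contrary to our assumption. ∎

We can thus define $X(v,h)\in D_v$ by well-founded recursion on positions:

- At an unfolding point, $X(v,h)=f_v\big((X(w,h))_{w\in N(v)}\big)$.
- At a progression point, $X(v,h)$ is the limit of $r\mapsto X(v,h^\frown r)$, if that limit exists.
- In all other cases, $X(v,h)=\min D_v$.

The function $X$ is definable in $\widehat M$ from $a$.

**Lemma 21.** *At every progression point $(v,h)$, the limit exists.*

*Proof.* For $r\in\mathrm{Gen}(h)$, apply Fact 17 to $M_{h^\frown r}=M_h[r]$. It shows that $X(v,h^\frown r)=b$ if and only if $M_h[r]\models\psi_b(r)$, where $\psi_b(r)$ says that $\mathrm{Col}(\omega,\kappa)$ forces this equation. The formula $\psi_b$ has its parameters in $M_h$ and does not depend on $r$.

By Lemma 18(1), and since $D_v$ is finite, one constraint decides all the sentences $\psi_b(\dot r)$. On the generic rows obeying it, $X(v,h^\frown r)$ is constant. ∎

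### C.3 Constructing a Branch

For histories of the same length $\ell$, write $h\equiv_vh'$ if $h_j(m)=h'_j(m)$ for all $j<\ell$ and all $m\ge m_j(v)$. A constraint $A$ is *trivial below* $v$ if $A(s)=\omega$ whenever $|s|<v$.

**Lemma 22.** *Let $(v,h)$ be a position. If $h\equiv_vh'$, then $X(v,h)=X(v,h')$. If $(v,h)$ is a progression point, then its limit is secured by a constraint that is trivial below $v$.*

*Proof.* We use well-founded induction on $(v,h)$. The positions $(v,h)$ and $(v,h')$ are of the same kind, and the terminal case is clear. At an unfolding point, $h\equiv_wh'$ for every $w\in N(v)$, so the induction hypothesis applies.

Let $(v,h)$ be a progression point with $|h|=\ell$. As $m_j(v)\le v$, the two histories agree from column $v$ on. Hence $M_h=M_{h'}$, and $U_m(h)=U_m(h')$ for $m\ge v$.

Let $A$ secure the limit $b=X(v,h)$, and choose $s\in\omega^v$ obeying $A$. For a sequence $t$ of length at least $v$, let $s*t$ be $t$ with its first $v$ entries replaced by $s$. Define

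$$A'(t)=\omega\ \text{ if }|t|<v,\qquad A'(t)=A(s*t)\ \text{ otherwise}.$$

This is a constraint for $h'$, and it is trivial below $v$.

Let $r'\in\mathrm{Gen}(h')$ obey $A'$, and put $r=s*r'$. Then $r$ obeys $A$, and $r\in\mathrm{Gen}(h)$ by Lemma 18(2). Since $m_\ell(v)=v$, we have $h^\frown r\equiv_vh'^\frown r'$. The induction hypothesis gives

$$X(v,h'^\frown r')=X(v,h^\frown r)=b.$$

So $A'$ secures the limit $b$ at $(v,h')$. Taking $h'=h$ gives the second assertion. ∎

*Proof of Proposition 16.* We construct histories $h^0\subset h^1\subset\cdots$ with $|h^\ell|=\ell$, together with numbers $t_0,t_1,\dots$. Put $x^\ell=(X(v,h^\ell))_{v\in W_\ell}$. By the definition of $X$, this assignment satisfies the equations of $W_{\ell-1}$. At the start of stage $\ell$, we require:

1. $x^0\subseteq\dots\subseteq x^\ell$;
2. $(t_0,\dots,t_{\ell-1})\in T$, and these are the values of $c_0,\dots,c_{\ell-1}$ under $x^\ell$ and the witnesses chosen so far;
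3. for each $j<\ell$, every entry of row $j$ of $h^\ell$ is at least $t_j$.

These conditions hold for the empty history.

At stage $\ell>0$, first choose a witness $z_{\ell-1}$ for the vertex $\ell-1$ under $x^\ell$. Earlier witnesses remain witnesses by (1). At every stage $\ell$, the value of $c_\ell$ is now determined. Call it $t_\ell$. Then $(t_0,\dots,t_\ell)\in T$.

Write $h=h^\ell$. By (2) and (3), $(v,h)$ is a progression point for every $v\in W_\ell\setminus W_{\ell-1}$. By Lemma 22, its limit is secured by a constraint $A_v$ that is trivial below $v$. The set of all such pairs $(v,A_v)$ is definable from $a$ and $h$. By Fact 17 it belongs to $M_h$, so we can choose the sequence $(A_v)_v$ in $M_h$. Put

$$A(s)=\{k:k\ge t_\ell\}\cap\bigcap_{v\in W_\ell\setminus W_{\ell-1}}A_v(s).$$

Only the finitely many $v\le|s|$ affect this intersection, so $A$ is a constraint for $h$. Choose $r\in\mathrm{Gen}(h)$ obeying $A$, and let $h^{\ell+1}=h^\frown r$.

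By this choice, $x^{\ell+1}$ and $x^\ell$ agree on $W_\ell\setminus W_{\ell-1}$. Both satisfy the equations of $W_{\ell-1}$, which is acyclic and contains no ray. By well-founded induction along the edges, they agree on $W_{\ell-1}$ as well. Thus (1)–(3) hold for $\ell+1$.

The sequence $(t_j)_j$ is an infinite branch of $T$, contrary to our assumption. So $T$ has an infinite branch, and the system has a solution. ∎

### C.4 Proof of Theorem 8

Suppose that a cycle-monotone Boolean Borel system on $G$ has no solution. Identify $V$ with a subset of $\omega$. The usual order is an elimination order, so Lemma 6 gives a Borel system on $G^*$ without a solution.

By Zorn's lemma, there is a maximal pair $(C,x)$ such that $C$ is closed under out-neighbors in $G^*$ and $x$ is an assignment on $C$ satisfying the equations of $C$. The digraph $H=G^*-C$ is non-empty.

Every vertex $v$ of $H$ reaches, in $H$, a vertex that dominates a ray in $H$. Otherwise, let $Z$ be the set of vertices that $v$ reaches in $H$. Substituting $x$ gives a Borel system on $Z$, which has a solution by Proposition 16. Then $C\cup Z$ contradicts maximality. In particular, $H$ has a ray.

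Each edge from $v$ to $w$ in $G^*$ comes from a walk in $G$ whose vertices after $v$ are at least $w$. A ray $Q$ of $H$ thus lifts to an infinite walk $\widehat Q$ in $G$ whose vertices tend to infinity. By always leaving the current vertex at its last visit, we extract from $\widehat Q$ a ray $R_Q$ of $G$. We claim that the rays $R_Q$ form a Yablo family.

First, if $d$ dominates $Q$ in $H$, then $d$ dominates $R_Q$ in $G$. Given $n$, choose a path in $H$ from $d$ to $Q$ whose second vertex exceeds $n$. Lift it, and continue along $\widehat Q$ to a later vertex of $R_Q$. All vertices after $d$ on this walk exceed $n$.

Now fix $Q$ and $n$. From a sufficiently late vertex of $R_Q$, follow $\widehat Q$ to a vertex $q$ of $Q$, staying above $n$. In $H$, the vertex $q$ reaches some $d$ that dominates a ray $Q'$. The lifted walk from $q$ to $d$ also stays above $n$, and $d$ dominates $R_{Q'}$ in $G$. This proves the claim, and with it the theorem. ∎

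## D Proof of Proposition 10

Let $\mathcal R$ be a Yablo family, and let $D$ be the set of vertices that dominate a ray of $\mathcal R$. Call a ray *rich* if it contains infinitely many vertices of $D$. As $G$ is acyclic, all its finite walks are paths.

A *state* is a pair $(P,S)$ of a finite path and a finite vertex set, such that $P$ ends at the first vertex of a tail of a ray in $\mathcal R$ and this tail avoids $S$. A state $(P',S')$ *refines* $(P,S)$ if $S'\supseteq S$ and $P'$ prolongs $P$ by vertices outside $S$. A ray *follows* $(P,S)$ if it starts with $P$ and afterward avoids $S$.

By Definition 1, we can prolong the path of any state along its tail, then to a new vertex of $D$, and then to a late vertex of a ray in $\mathcal R$, always avoiding $S$. Repeating this shows that every state is followed by a rich ray. This proves the first assertion.

Assume there are only countably many ends. Then there are an end $\Omega$ and a state $(P,S)$ such that every refinement of $(P,S)$ is followed by a rich ray in $\Omega$. Otherwise we could refine successively, alternately adding a vertex of $D$ and excluding the next end. This would give a rich ray that lies in no end.

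Let $Z\in\Omega$ be a rich ray following $(P,S)$, and let $d\in D$ lie on $Z$ after $P$. We show that $d$ dominates $Z$.

Let $S'\supseteq S$ be finite. Follow $Z$ up to $d$, and then a path avoiding $S'$ from an out-neighbor of $d$ to a late vertex of a ray in $\mathcal R$. This gives a refinement $(P',S')$, which is followed by some ray $Z'\in\Omega$. After $d$, the ray $Z'$ avoids $S'$.

Every vertex of $S'$ that reaches $Z$ also reaches $Z'$. By acyclicity, none of these finitely many vertices can be reached from a sufficiently late vertex of $Z'$. A path from such a late vertex to $Z$ therefore avoids $S'$. Hence $d$ dominates $Z$, and $Z$ contains infinitely many such vertices $d$. ∎
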